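\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd,geometry,hyperref}

\newcommand{\interp}[1]{\left\llbracket #1\right\rrbracket}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}
\newcommand{\ketbra}[2]{\ket{#1}\!\!\bra{#2}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\blk}[2]{\left[\,#1\,\middle|\,#2\,\right]}
\newcommand{\rw}[1]{\underset{\operatorname{#1}}{\longrightarrow}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\CPM}{\operatorname{CPM}}
\allowdisplaybreaks

\title{Confluence and Completeness for Sum-Over-Paths beyond Clifford}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the Sum-Over-Paths formalism (SOP), extended with formal sums and amplitude tables, has a rewrite system that is terminating, confluent and complete for all linear maps between qubits. It extends the known system for the Clifford fragment. Normal forms are reached in time $2^{O(w^3)}$ times a polynomial, where the weight $w$ counts summands and non-Clifford variables, but not qubits. In particular:\\
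-- Clifford circuits with a bounded number of additional phase gates, of any angle and with any number of controls, have canonical forms computable in polynomial time\\
-- the stabiliser rank of a sum of $k$ Clifford terms is fixed-parameter tractable in $k$.

The proof rests on a sharp bound: a vanishing sum of $k$ stabiliser states with no vanishing proper subsum lies in a stabiliser code with at most $2k-4$ logical qubits.
\end{abstract}

\section{Introduction}

Sums-Over-Paths \cite{SOP} describe quantum operators by symbolic terms, which are compared by rewriting them. The best one can ask of such a rewrite system is that it be \emph{terminating}, \emph{confluent} and \emph{complete}: every operator then has one normal form, and every reduction finds it. Vilmart \cite{Vil21} obtained this for the Clifford fragment, with normal forms computable in polynomial time, and observed that his rules are not confluent on general terms.

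Later work recovers some of these properties beyond Clifford. Vilmart's theories for the Toffoli-Hadamard and dyadic fragments \cite{Vil24} are complete when the rules are used in both directions, but they are not confluent. Amy's theories for unbalanced sums \cite{Amy23} are complete, with a normal form that lists all the entries of the matrix. Amy and Stinchcombe \cite{AS24} prove a form of confluence for a restricted set of rules, which is not complete.

Outside SOP, the decision diagrams called LIMDDs are canonical \cite{LIMDD}, and their size is at most exponential in the stabiliser nullity, hence in the $T$-count \cite{QCL26}. The nullity, however, can already be maximal for a sum of two stabiliser states. Short sums of stabiliser states are a standard tool in simulation \cite{BSS16}, and their equality can be tested through inner products. To our knowledge, no canonical form of polynomial size was known for them, even when the number of summands is bounded by an arbitrary constant.

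We give in this paper a terminating, confluent and complete system for the whole formalism, whose cost is governed by a parameter called the \emph{weight}. A Clifford term has weight $3$, a circuit with $t$ $T$-gates has weight at most $t+3$, and a sum of $k$ Clifford terms has weight $3k$. For every fixed weight, normalisation takes polynomial time, with an exponent that does not depend on the weight. The Clifford theorem of \cite{Vil21} corresponds to weight $3$.

In Section \ref{sec:blocks}, we extend the terms with tables and sums, and normalise a single summand. This step only uses the familiar compression of a vector into its stabiliser code.

In Section \ref{sec:local}, we prove the main technical result: a linear dependency between few summands only involves few logical qubits. The bound is optimal. Dependencies between three stabiliser states were classified in \cite{GMC14,HK22}, and they generate all the others \cite{dSYS23}. Our statement is modelled on the splitting theorem of Lovitz and Petrov for product tensors \cite{LP23}; a related bound for Grassmannians is in \cite{BP22}. The proof uses the Barnes-Wall lattice, whose link with stabiliser states is described in \cite{KS24} and was applied to stabiliser rank in \cite{KS25}. It also gathers states into larger and larger codes, as Sinha and Lovitz \cite{SL26} do to bound the stabiliser extent. These last two works argue with norms and overlaps. We instead reduce the lattice to an infinite field of characteristic two, where generic choices are available.

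In Section \ref{sec:main}, we deduce that one local rule on sums gives confluence and completeness (Theorem \ref{thm:main}). In Section \ref{sec:discard}, we apply the result to terms with discards.

\section{Background}

\subsection{$\cat{SOP}$ and its Clifford Fragment}

A term of $\cat{SOP}$ is an expression
\[t=s\sum_{\vec y}e^{2i\pi P(\vec y)}\ketbra{\vec O(\vec y)}{\vec I(\vec y)},\]
where $s$ is real, $P$ is a real multilinear polynomial modulo $1$, and $\vec O,\vec I$ are lists of boolean polynomials. Terms are taken up to renaming of variables. The linear map $\interp t$ is obtained by letting each variable range over $\{0,1\}$. We use the compositions of \cite[Section 4]{Vil21}: $f\circ g$ adds $\frac y2(O+I)$ to the phase, with $y$ fresh, for each output $O$ of $g$ and corresponding input $I$ of $f$.

A non-constant monomial of $P$ is \emph{Clifford} if it is an integer multiple of $\frac{y}4$ or of $\frac{yy'}2$. A term is \emph{Clifford} if all its non-constant monomials are, its constant phase is a multiple of $\frac18$, $s$ is a power of $\sqrt2$, and $\vec O,\vec I$ are affine. The interpretations of these terms are the \emph{Clifford maps}, those built from Clifford gates, $\ket0$ and $\bra0$.

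\begin{theorem}[\cite{Vil21}, Section 6]\label{thm:clif}
There is a sound and terminating rewrite system $\rw{Clif+}$ on Clifford terms, under which two non-zero terms with the same interpretation have the same normal form. This normal form can be computed in polynomial time.
\end{theorem}

Using the compact structure, we turn all inputs into outputs. A term then denotes a vector of $\mathbb C^{2^n}$, where $n$ is its total number of wires.

\subsection{Stabiliser Codes}

For $v=(x,z)\in\mathbb F_2^{2n}$, let $\sigma_v:=i^{x\cdot z}X^xZ^z$. A \emph{Pauli operator} is one of the $\pm\sigma_v$. A \emph{code} is a non-zero space $C$ made of all the vectors fixed by some commuting Pauli operators. Its dimension is $2^{\nu(C)}$, where $\nu(C)$ is its number of logical qubits.

Every non-zero subspace $U$ lies in a smallest code $C(U)$, defined by the Pauli operators that fix $U$ pointwise. We write $\nu(U):=\nu(C(U))$, and use the same notation for a vector or a family of vectors. For a vector, $\nu(\varphi)$ is the \emph{stabiliser nullity} \cite{BCHK20}. It is $0$ exactly for the multiples of stabiliser states.

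We need the following standard facts \cite{Got97,DDM03,FCY04}.
\begin{description}
\item[(F1)] A code $C$ has a unique list of generators in reduced echelon form, which we call its \emph{name}. From the name, one computes in polynomial time a Clifford isometry on $\nu(C)$ qubits with image $C$.
\item[(F2)] The image of a non-zero Clifford map is a code, whose name can be computed from a term in polynomial time. The name of the smallest code containing given codes can also be computed in polynomial time.
\end{description}
We fix a deterministic algorithm for (F1), and write $E_C$ for the $\rw{Clif+}$ normal form of the isometry it returns. By (F2) applied to $E_C\circ E_D$ and to $E_C^\dagger\circ E_D$:
\begin{description}
\item[(F3)] $\interp{E_C}$ induces a bijection between the codes on $\nu(C)$ qubits and the codes contained in $C$.
\end{description}
A code on $d$ qubits is specified by $d$ Pauli operators, so there are $2^{O(d^2)}$ such codes.

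\section{$\cat{SOP}$ with Tables and Sums}\label{sec:blocks}

\subsection{Blocks}

We keep the non-Clifford part of a term in a table of amplitudes, which makes it an unbalanced sum in the sense of \cite{Amy23}.

\begin{definition}
A \emph{block} $\blk Ea$ consists of a Clifford term $E:r\to n$ and a table $a\in\mathbb C^{2^r}$. Its interpretation is $\interp Ea$, and its \emph{weight} is $r+3$.

A \emph{sum} $\mathcal S$ is a finite multiset of blocks with the same $n$. Its interpretation $\interp{\mathcal S}$ and its weight $\wt(\mathcal S)$ are the sums of those of its blocks. Its size $|\mathcal S|$ is the total size of its Clifford terms. The empty sum is written $0$.
\end{definition}

Running times count arithmetic operations and zero tests on table entries, and bit operations otherwise. The tables we compute are always linear combinations of the input entries with coefficients in $\mathbb Q(e^{i\pi/4})$.

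Every term $t$ of $\cat{SOP}$ can be read as a block. After composing it with an identity, we may assume that its outputs are affine. Write $P=P_{\mathrm{Cl}}+P'$, where $P_{\mathrm{Cl}}$ collects the Clifford monomials, and let $z_1,\ldots,z_r$ be the variables of $P'$. Then $t$ has the same interpretation as
\[\blk{\sum_{\vec y}e^{2i\pi P_{\mathrm{Cl}}}\ketbra{\vec O}{z_1,\ldots,z_r}}{\ \vec z\mapsto se^{2i\pi P'(\vec z)}}.\]
A monomial of large degree makes $r$ large. It is then better to remove it first, using
\[e^{2i\pi\alpha y_1\cdots y_d}=1+(e^{2i\pi\alpha}-1)\,y_1\cdots y_d.\]
This yields two terms without the monomial, in the second of which $y_1,\ldots,y_d$ are set to $1$. If we remove $m$ monomials in this way, and the other non-Clifford monomials use $r$ variables, we obtain a sum with
\begin{equation}\label{eq:weight}
\wt(\mathcal S)\le 2^m(r+3).
\end{equation}
For instance, \eqref{eq:weight} holds for a circuit with $r$ single-qubit phase gates of any angle, $m$ phase or Toffoli gates with any number of controls, and any number of Clifford gates.

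\subsection{Rewriting a Single Block}

The rules for blocks are given in Figure \ref{fig:block}. (Push) moves a Clifford map from the term to the table, and (Pull) moves one from the table to the term. All the rules are sound, since $\interp{E_C}\interp{E_C}^\dagger$ is the projector on $C$.

\begin{figure}[!htb]
\begin{align*}
\blk Ea&\longrightarrow\blk{E'}a &&\text{if }E\rw{Clif+}E' \tag{Clif}\\
\blk Ea&\longrightarrow 0 &&\text{if }a=0\text{ or }\interp E=0 \tag{Zero}\\
\blk Ea&\longrightarrow\blk{E_C}{\interp{E_C^\dagger\circ E}a} &&\text{if }\interp E\text{ has image }C\ne0\text{ and }\interp E\neq\interp{E_C} \tag{Push}\\
\blk Ea&\longrightarrow\blk{E\circ E_D}{\interp{E_D}^\dagger a} &&\text{if }a\in D=\ker(id-g),\ g\neq\pm id\text{ Pauli} \tag{Pull}
\end{align*}
\caption{The block rules.}\label{fig:block}
\end{figure}

A block is \emph{reduced} if none of these rules applies to it.

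\begin{proposition}\label{prop:block}
The block rules terminate and never increase the weight. No reduced block denotes $0$, and each vector $\varphi\ne0$ is denoted by exactly one reduced block. Its term is $E_{C(\varphi)}$ and its weight is $\nu(\varphi)+3$. A block of weight $w$ can be normalised in time $2^{O(w)}$ times a polynomial in its size.
\end{proposition}

\begin{proof}
See the appendix, page \pageref{prf:block}.
\end{proof}

Sums of reduced blocks that denote $\psi$ can hence be identified with \emph{decompositions} of $\psi$, that is, multisets of non-zero vectors that add up to $\psi$. It remains to choose one decomposition. Merging everything into one block would do, but the table could then have $2^n$ entries.

\section{Linear Dependencies are Local}\label{sec:local}

\subsection{A Sharp Bound}

A family of non-zero vectors is \emph{connected} if it cannot be divided into two non-empty parts whose spans intersect in $\{0\}$.

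\begin{theorem}[Locality]\label{thm:local}
Let $\varphi_1,\ldots,\varphi_k\in\mathbb C^{2^n}$ be a connected family, whose span $U$ has dimension $d$. Then
\[\nu(U)\le\sum_{j=1}^k\nu(\varphi_j)+2(d-1).\]
\end{theorem}

A \emph{minimal relation} is an equality $\varphi_1+\cdots+\varphi_k=0$ between non-zero vectors, in which no proper non-empty subsum vanishes. Its vectors form a connected family, and $d\le k-1$. Every vanishing sum of non-zero vectors can be partitioned into minimal relations.

\begin{corollary}\label{cor:local}
Let $\varphi_1+\cdots+\varphi_k=0$ be a minimal relation, and let $C_j$ be a code containing $\varphi_j$. Then the $C_j$ all lie in a code with at most $\sum_j\nu(C_j)+2k-4$ logical qubits.
\end{corollary}

\begin{proof}
Let $G$ be the group of Pauli operators that fix all the $\varphi_j$. By Theorem \ref{thm:local}, its code has at most $\sum_j\nu(\varphi_j)+2k-4$ logical qubits. The stabiliser group of $C_j$ has index $2^{\nu(C_j)-\nu(\varphi_j)}$ in that of $\varphi_j$, which contains $G$. Intersecting $G$ with these $k$ groups therefore adds at most $\sum_j(\nu(C_j)-\nu(\varphi_j))$ logical qubits.\qed
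\end{proof}

\begin{example}
The bound is attained by stabiliser states for every $k\geq2$. Let $\ket p:=\sum_{x,y}\ket{x,y}$ and $\ket g:=CZ\ket p$, so that $\ket p=\ket g+2\ket{11}$. Applying this equality $m$ times gives
\[\ket p^{\otimes m}=\sum_{j=0}^{m-1}2^j\ket{11}^{\otimes j}\ket g\ket p^{\otimes(m-1-j)}+2^m\ket{11}^{\otimes m}.\]
Since $\ket g$ and $\ket{11}$ are independent, so are the vectors on the right, by induction on $m$. This is thus a minimal relation, with $k=m+2$ and $d=m+1$. Only the identity fixes both $\ket p^{\otimes m}$ and $\ket{11}^{\otimes m}$ among Pauli operators, so $\nu(U)=2m=2k-4$.
\end{example}

To bound a relation, one may try to cancel its terms one after the other by Pauli projections, while keeping one term non-zero. Each projection also moves the other terms, and over $\mathbb F_2$ there are too few choices to control this. We therefore change the field.

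\subsection{From $\mathbb C$ to Characteristic Two}

By Chevalley's extension theorem \cite{EP05}, $\mathbb C$ has a valuation ring $\mathcal O$ whose maximal ideal $\mathfrak m$ contains $2$. As $\mathcal O$ is integrally closed, it contains $i$, and $K:=\mathcal O/\mathfrak m$ is algebraically closed of characteristic two. Let $\rho:=1+i$, which is in $\mathfrak m$ because $\rho^2=2i$.

Let $e_0:=\ket0$ and $e_1:=(\ket0-\ket1)/\rho$, and let $\Lambda$ be the $\mathcal O$-span of their $n$-fold tensor products. This is the Barnes-Wall lattice, with scalars extended to $\mathcal O$. The \emph{reduction} $\overline U$ of a subspace $U\subseteq\mathbb C^{2^n}$ is the image of $U\cap\Lambda$ in $V:=\Lambda/\mathfrak m\Lambda\cong K^{2^n}$.

Let $A_j$ and $B_j$ be the operators on $V$ that act on the $j$-th factor by
\[A:\ e_0\mapsto e_1,\ e_1\mapsto0\qquad\qquad B:\ e_0\mapsto0,\ e_1\mapsto e_0.\]
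We equip $K^{2n}$ with the symplectic form $\langle(x,z),(x',z')\rangle:=x\cdot z'+x'\cdot z$, and define
\[c(x,z):=\sum_j(x_jA_j+z_jB_j)+\sqrt{x\cdot z}\ id.\]
This is the usual action on spinors, shifted by a scalar. In characteristic two, we have $A_jB_l+B_lA_j=\delta_{jl}\,id$, the $A_j$ commute and square to zero, as do the $B_j$, and the square root is additive. Hence
\begin{equation}\label{eq:c}
c(v)^2=0,\qquad c(v)c(v')+c(v')c(v)=\langle v,v'\rangle\,id,\qquad c\text{ is linear on isotropic subspaces.}
\end{equation}

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item $\dim\overline U=\dim U$. If $\overline{U_1},\ldots,\overline{U_p}$ are in direct sum, so are $U_1,\ldots,U_p$.
\item Let $v\in\mathbb F_2^{2n}$. If $\sigma_v$ preserves $U$, then $c(v)$ preserves $\overline U$. If $\sigma_v$ is a scalar on $U$, then $c(v)$ vanishes on $\overline U$.
\end{enumerate}
\end{lemma}

\begin{proof}
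See the appendix, page \pageref{prf:red}.
\end{proof}

\subsection{An Independence Criterion}

\begin{definition}
A \emph{pair} $(R,M)$ consists of an isotropic subspace $M\subseteq K^{2n}$ and a subspace $R\subseteq V$ preserved by $c(m)$ for all $m\in M$. We define:
\begin{itemize}
\item $\nu(M):=n-\dim M$
\item $R^M:=\{u\in R\mid \forall m\in M,\ c(m)u=0\}$ and $s(R,M):=\dim R-\dim R^M$
\item the \emph{depth} $h(R,M)$, the least $h$ such that all products of $h$ operators $c(m)$, $m\in M$, vanish on $R$
\item $\kappa(R,M):=\nu(M)+h(R,M)+1$.
\end{itemize}
\end{definition}

The operators $c(m)$, $m\in M$, commute and square to zero. So the depth is finite, and $R\neq0$ implies $R^M\neq0$ and $\kappa(R,M)\ge2$. The next lemma is in the style of the transversal theorems of Hall and Rado \cite{Rado42}.

\begin{lemma}\label{lem:hall}
Let $(R_0,M_0),\ldots,(R_p,M_p)$ be pairs with $R_0\cap(R_1+\cdots+R_p)\neq0$. Then there are a non-empty $T\subseteq\{1,\ldots,p\}$ and a subspace $N\subseteq M_0\cap\bigcap_{j\in T}M_j$ such that
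\[\nu(N)+s(R_0,N)\le\nu(M_0)+s(R_0,M_0)+\sum_{j\in T}\kappa(R_j,M_j)-2.\]
\end{lemma}

\begin{proof}
See the appendix, page \pageref{prf:hall}.
\end{proof}

\begin{proof}[Theorem \ref{thm:local}]
For a non-empty $J\subseteq\{1,\ldots,k\}$, let $U_J$ be the span of the $\varphi_j$, $j\in J$, and let $R_J:=\overline{U_J}$. Let $\widehat M_J$ be the $K$-span of
\[\{v\in\mathbb F_2^{2n}\mid\forall j\in J,\ \sigma_v\varphi_j=\pm\varphi_j\}.\]
This space is isotropic, and $\widehat M_{J\cup J'}=\widehat M_J\cap\widehat M_{J'}$. By Lemma \ref{lem:red} and \eqref{eq:c}, $(R_J,M)$ is a pair for every subspace $M\subseteq\widehat M_J$. Put $\cost:=\kappa+s$, and call $J$ \emph{good} if there is a subspace $M_J\subseteq\widehat M_J$ with
\[\cost(R_J,M_J)\le\sum_{j\in J}\nu(\varphi_j)+2\dim U_J.\]
Singletons are good: with $M_J=\widehat M_J$, we have $s=0$ and $h=1$. The \emph{defect} of a family of disjoint sets $J$ is $\sum_J\dim R_J-\dim\sum_JR_J$.

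\smallskip\noindent\emph{Claim. If a family of disjoint good sets has defect $1$, the union of some two or more of them is good.}

\smallskip
Take a non-trivial relation $\sum_Ju_J=0$ with $u_J\in R_J$. Let $J_0,\ldots,J_p$ be the sets with $u_J\ne0$, and $(R_0,M_0),\ldots,(R_p,M_p)$ their pairs, numbered so that $(R_0,M_0)$ has the greatest depth $h_0$. Let $T$ and $N$ be given by Lemma \ref{lem:hall}, and put
\[T_0:=T\cup\{0\},\quad J:=\bigcup_{j\in T_0}J_j,\quad R':=\sum_{j\in T_0}R_j,\quad D:=\sum_{j\in T_0}\dim R_j,\quad\varepsilon:=\dim R_J-\dim R'.\]
We have $N\subseteq\widehat M_J$ and $R'\subseteq R_J$. Moreover $\dim R'\ge D-1$ because the defect is $1$, and $\dim R_J=\dim U_J\le D$. Hence $\varepsilon\in\{0,1\}$ and $D-1+\varepsilon\le\dim U_J$.

For $m\in N$, the nilpotent operator $c(m)$ vanishes on $R_J/R'$, which has dimension at most one. Products of $h_0$ such operators vanish on $R'$. So $h(R_J,N)\le h_0+\varepsilon$. Next, $R_J^N$ contains $R_0^N+\sum_{j\in T}R_j^{M_j}$, so
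\[s(R_J,N)\le\varepsilon+s(R_0,N)+\sum_{j\in T}s(R_j,M_j).\]
Together with the inequality of Lemma \ref{lem:hall}, these bounds give
\[\cost(R_J,N)\le\sum_{j\in T_0}\cost(R_j,M_j)-2+2\varepsilon\le\sum_{l\in J}\nu(\varphi_l)+2(D-1+\varepsilon).\]
So $J$ is good, which proves the claim.

\smallskip
Now start from the empty family, and add the singletons one at a time. Adding a singleton raises the defect by at most one. Replacing sets by their union does not raise it, and lowers the number of sets. After each addition, we can thus apply the claim until the defect is $0$ again.

We end with a partition of $\{1,\ldots,k\}$ into good sets, with the $R_J$ in direct sum. By Lemma \ref{lem:red}, so are the $U_J$. The family is connected, so there is a single set $J$, and
\[\nu(\widehat M_J)\le\nu(M_J)\le\cost(R_J,M_J)-2\le\sum_j\nu(\varphi_j)+2d-2.\]
Finally, if all the $\varphi_j$ are eigenvectors of $\sigma_v$, they have the same eigenvalue, again by connectedness. Hence $\nu(U)=\nu(\widehat M_J)$.\qed
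\end{proof}

\section{A Complete Rewrite System for $\cat{SOP}$}\label{sec:main}

\subsection{The Rule for Sums}

We order the codes on $n$ qubits lexicographically by their names. We compare two multisets of codes first by their weight $\sum(\nu(C)+3)$, and then by the multiplicity of the greatest code on which they differ. This order $\prec$ is total, and is preserved when the same codes are added on both sides. It is well-founded, as there are finitely many multisets of each weight. Decompositions, and sums of reduced blocks, are compared through the codes $C(\varphi)$ of their elements.

\begin{figure}[!htb]
\[\sum_{j=1}^p\blk{E_{C_j}}{a_j}\ \longrightarrow\ \sum_{l=1}^q\blk{E_{D_l}}{b_l}\tag{Regroup}\]
where $p\ge1$, $q\ge0$, all blocks are reduced, and, with $C$ the smallest code containing the $C_j$:
\begin{itemize}
\item $\nu(C)$ is at most twice the weight of the left-hand side
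\item the $D_l$ are contained in $C$ and are in direct sum
\item $\sum_j\interp{E_C^\dagger\circ E_{C_j}}a_j=\sum_l\interp{E_C^\dagger\circ E_{D_l}}b_l$
\item $\{D_1,\ldots,D_q\}\prec\{C_1,\ldots,C_p\}$.
\end{itemize}
\caption{The rule for sums.}\label{fig:sum}
\end{figure}

We write $\rw{Sum}$ for the system made of the rules of Figures \ref{fig:block} and \ref{fig:sum}, applied to any part of a sum. (Regroup) is sound, as one sees by applying $\interp{E_C}$ to its third condition.

The first condition is what makes the rule local. On a sum of weight $w$, the equality to be checked is on at most $2w$ qubits, whatever $n$ is. There are finitely many Clifford isometries on that many qubits, and the $b_l$ depend linearly on the $a_j$. So for each $w$, the rule consists of finitely many linear identities, used in a Clifford context $E_C$ and oriented by $\prec$.

\subsection{Normal Forms}

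The next lemma is the reason for the constant $3$ in the weight.

\begin{lemma}\label{lem:light}
Let $\{\varphi_1,\ldots,\varphi_q\}$ be a decomposition of $\psi\ne0$ of least weight. Then the codes $C(\varphi_j)$ are in direct sum, and are contained in $C(\psi)$.
\end{lemma}

\begin{proof}
See the appendix, page \pageref{prf:light}.
\end{proof}

Two $\prec$-minimal decompositions of $\psi$ have the same codes, and these are in direct sum, so the decompositions are equal. We write $\psi^*$ for this \emph{least decomposition}; $0^*$ is empty. Any part of $\psi^*$ is the least decomposition of its own sum, since it could otherwise be replaced by a smaller one.

\begin{lemma}\label{lem:parts}
Every decomposition $\mathcal A$ of $\psi$ has a partition into non-empty parts $\mathcal A_l$, with sums $\psi_l$, such that:
\begin{itemize}
\item $\psi^*$ is the multiset union of the $\psi_l^*$
\item $\nu(\mathcal A_l)\le2\wt(\mathcal A_l)$
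\item either $\mathcal A_l=\psi_l^*$, or $\mathcal A_l\longrightarrow\psi_l^*$ is an instance of (Regroup).
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $\mathcal A$ and the opposites of those of $\psi^*$ add up to $0$. Partition them into minimal relations, the $l$-th of which uses $\mathcal A_l\subseteq\mathcal A$ and $\mathcal B_l\subseteq\psi^*$. Then $\mathcal B_l=\psi_l^*$. In particular $\wt(\mathcal B_l)\le\wt(\mathcal A_l)$, and $\mathcal A_l$ is not empty. By Corollary \ref{cor:local},
\[\nu(\mathcal A_l)\le\wt(\mathcal A_l)+\wt(\mathcal B_l)\le2\wt(\mathcal A_l).\]
If $\mathcal B_l$ is not empty, Lemma \ref{lem:light} shows that its codes are in direct sum and lie in $C(\psi_l)\subseteq C(\mathcal A_l)$. If $\mathcal A_l\ne\mathcal B_l$, then $\mathcal B_l\prec\mathcal A_l$, and all the conditions of (Regroup) are met.\qed
\end{proof}

\begin{theorem}[Confluence and Completeness]\label{thm:main}
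The system $\rw{Sum}$ is sound, terminating and confluent. Two sums have the same normal form if and only if they have the same interpretation, and this normal form has the least weight among the sums with that interpretation.

If $\mathcal S$ has weight $w$, a reduction of $\mathcal S$ to its normal form can be computed in time $2^{O(w^3)}|\mathcal S|^{O(1)}$.
\end{theorem}

\begin{proof}
(Regroup only consumes and produces reduced blocks. By Proposition \ref{prop:block}, a reduction hence contains finitely many applications of block rules. After the last one, each step decreases the multiset of the codes of the reduced blocks for $\prec$. So the system terminates.

An irreducible sum denoting $\psi$ is made of reduced blocks, and by Lemma \ref{lem:parts} it is $\psi^*$. With soundness and termination, this shows that every maximal reduction from $\mathcal S$ ends in $\interp{\mathcal S}^*$. Confluence and completeness follow. No rule increases the weight, so the normal form has the least weight.

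The running time is established in the appendix, page \pageref{prf:time}.\qed
\end{proof}

A non-zero Clifford term gives a single block of weight $3$. Its normal form is a scalar multiple of a $\rw{Clif+}$ normal form, as in Theorem \ref{thm:clif}. For general terms, \eqref{eq:weight} gives the following.

\begin{corollary}\label{cor:poly}
Fix $m$. Terms of $\cat{SOP}$ with affine inputs and outputs and at most $m$ non-Clifford monomials, of arbitrary degrees and coefficients, are normalised in polynomial time. The degree of the polynomial does not depend on $m$.
\end{corollary}

\begin{example}
The multi-controlled $Z$ gate $\sum e^{2i\pi\frac{y_1\cdots y_d}2}\ketbra{\vec y}{\vec y}$ translates to $id-2\ketbra{1\ldots1}{1\ldots1}$, of weight $6$. The smallest code containing both summands has $d$ logical qubits. For $d>12$, (Regroup) does not apply, so the normal form consists of these two blocks. By Lemma \ref{lem:light} the gate has nullity $d$, so a single block would need a table with $2^d$ entries.
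\end{example}

\begin{example}
The vector $\sum_{x,y\in\{0,1\}^d}(2+(-1)^{x\cdot y})\ket{x,y}$ is also a sum of weight $6$, so its normal form has polynomial size. A Pauli-LIMDD that reads $x$ before $y$ has a node for each of the vectors $y\mapsto2+(-1)^{x\cdot y}$, up to scalars and Pauli operators. The translations that preserve the modulus of this vector form the space $x^\perp$, which scalars and Pauli operators do not change. The diagram hence has at least $2^d$ nodes.
\end{example}

\begin{remark}\label{rem:eth}
Some exponential dependence on $w$ is to be expected. Given a 3-CNF formula, let $Q_j$ be the cubic polynomial that is $1$ when the $j$-th clause fails. The term $\sum_{\vec x,\vec z}e^{2i\pi\sum_jz_jQ_j(\vec x)/2}$ is null if and only if the formula is unsatisfiable, and its weight is linear in the number of variables and clauses. A time $2^{o(w)}|\mathcal S|^{O(1)}$ would thus contradict the Exponential Time Hypothesis \cite{IPZ01}.
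\end{remark}

\subsection{Stabiliser Rank}

The \emph{stabiliser rank} of a vector is the least number of stabiliser states of which it is a linear combination \cite{BSS16}. The same argument, restricted to blocks with $r=0$, computes it.

\begin{proposition}\label{prop:rank}
Given a linear combination $\mathcal S$ of $k$ Clifford terms, a shortest linear combination of Clifford terms with the same interpretation can be computed in time $2^{O(k^3)}|\mathcal S|^{O(1)}$.
\end{proposition}

\begin{proof}
See the appendix, page \pageref{prf:rank}.
\end{proof}

\section{Terms with Discards}\label{sec:discard}

A term with discards $t=s\sum e^{2i\pi P}\ket{\vec O}!\vec D\bra{\vec I}$ is interpreted in \cite[Section 7]{Vil21} as $\interp t:=\interp{\CPM(t)}$, where
\[\CPM(t):=\frac{s^2}{2^{|\vec D|}}\sum_{\vec y,\vec y',\vec z}e^{2i\pi\left(P(\vec y)-P(\vec y')+\frac{(\vec D(\vec y)+\vec D(\vec y'))\cdot\vec z}2\right)}\ketbra{\vec O(\vec y),\vec O(\vec y')}{\vec I(\vec y),\vec I(\vec y')}.\]
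If $\vec O,\vec D,\vec I$ are affine, the non-Clifford monomials of $\CPM(t)$ are two copies of those of $t$. Theorem \ref{thm:main} and Corollary \ref{cor:poly} then apply directly.

\begin{corollary}
Two terms with discards have the same interpretation if and only if their images by $\CPM$ have the same normal form for $\rw{Sum}$. For terms with affine $\vec O,\vec D,\vec I$ and a bounded number of non-Clifford monomials, this normal form is computed in polynomial time.
\end{corollary}

This canonical form is a pure sum on doubled wires. Unlike the Clifford one of \cite{Vil21}, it is not itself written with discards.

\section*{Conclusion and Further Work}

We have extended the Clifford rewrite system of $\cat{SOP}$ to all linear maps, keeping termination, confluence and completeness, and keeping polynomial time for every fixed weight. This required tables and sums in the syntax, and one rule whose instances are found by a search on at most $2w$ qubits. That such a local search suffices is a consequence of the locality theorem.

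The search is exhaustive, so the bound $2^{O(w^3)}$ is a theoretical one. Proposition \ref{prop:block} and Remark \ref{rem:eth} suggest asking whether $2^{O(w)}$ can be reached for sums. By \eqref{eq:weight}, our bound is doubly exponential in the number of monomials of large degree, and we do not know whether this is necessary. It would also be useful to have normal forms in the original balanced syntax, and in the syntax with discards.

\begin{thebibliography}{99}
\bibitem{SOP} M. Amy. Towards large-scale functional verification of universal quantum circuits. QPL 2018. arXiv:1805.06908.
\bibitem{Amy23} M. Amy. Complete equational theories for the sum-over-paths with unbalanced amplitudes. QPL 2023. arXiv:2306.16369.
\bibitem{AS24} M. Amy, L. S. Stinchcombe. Polynomial-time classical simulation of hidden shift circuits via confluent rewriting of symbolic sums. arXiv:2408.02778.
\bibitem{BP22} F. Bastianelli, N. Picoco. Covering gonality of symmetric products of curves and Cayley-Bacharach condition on Grassmannians. arXiv:2208.00990.
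\bibitem{BCHK20} M. Beverland, E. Campbell, M. Howard, V. Kliuchnikov. Lower bounds on the non-Clifford resources for quantum computations. Quantum Sci. Technol. 5, 035009, 2020.
\bibitem{BSS16} S. Bravyi, G. Smith, J. A. Smolin. Trading classical and quantum computational resources. Phys. Rev. X 6, 021043, 2016.
\bibitem{DDM03} J. Dehaene, B. De Moor. Clifford group, stabilizer states, and linear and quadratic operations over GF(2). Phys. Rev. A 68, 042318, 2003.
\bibitem{dSYS23} N. de Silva, M. Yin, S. Strelchuk. Bases for optimising stabiliser decompositions of quantum states. arXiv:2311.17384.
\bibitem{EP05} A. J. Engler, A. Prestel. Valued Fields. Springer, 2005.
\bibitem{FCY04} D. Fattal, T. S. Cubitt, Y. Yamamoto, S. Bravyi, I. L. Chuang. Entanglement in the stabilizer formalism. arXiv:quant-ph/0406168.
\bibitem{GMC14} H. J. Garc\'ia, I. L. Markov, A. W. Cross. On the geometry of stabilizer states. Quantum Inf. Comput. 14, 2014.
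\bibitem{Got97} D. Gottesman. Stabilizer Codes and Quantum Error Correction. PhD thesis, Caltech, 1997.
\bibitem{HK22} A. T. Hu, A. B. Khesin. Improved graph formalism for quantum circuit simulation. Phys. Rev. A 105, 022432, 2022.
\bibitem{IPZ01} R. Impagliazzo, R. Paturi, F. Zane. Which problems have strongly exponential complexity? J. Comput. Syst. Sci. 63(4), 2001.
\bibitem{KS25} A. R. Kalra, P. Sinha. Stabilizer ranks, Barnes Wall lattices and magic monotones. arXiv:2503.04101.
\bibitem{KS24} V. Kliuchnikov, S. Sch\"onnenbeck. Stabilizer operators and Barnes-Wall lattices. arXiv:2404.17677.
\bibitem{LP23} B. Lovitz, F. Petrov. A generalization of Kruskal's theorem on tensor decomposition. arXiv:2103.15633.
\bibitem{QCL26} A.-J. Quist, T. Coopmans, A. Laarman. Exact quantum decision diagrams with scaling guarantees for Clifford+$T$ circuits and beyond. arXiv:2602.17775.
\bibitem{Rado42} R. Rado. A theorem on independence relations. Quart. J. Math. 13, 1942.
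\bibitem{SL26} P. Sinha, B. Lovitz. Improved bounds on stabilizer extent and Clifford rank. arXiv:2610.06819.
\bibitem{Vil21} R. Vilmart. The structure of Sum-Over-Paths, its consequences, and completeness for Clifford. arXiv:2003.05678, 2020.
\bibitem{Vil24} R. Vilmart. Rewriting and completeness of Sum-Over-Paths in dyadic fragments of quantum computing. Log. Methods Comput. Sci. 20(1), 2024. arXiv:2307.14223.
\bibitem{LIMDD} L. Vinkhuijzen, T. Coopmans, D. Elkouss, V. Dunjko, A. Laarman. LIMDD: a decision diagram for simulation of quantum computing including stabilizer states. arXiv:2108.00931.
\end{thebibliography}

\appendix
\section{Appendix}

\begin{proof}[Proposition \ref{prop:block}]
\phantomsection\label{prf:block}
(Zero) removes the block and (Pull) decreases $r$. (Push) does not increase $r$, since the image of $\interp E$ has dimension at most $2^r$. (Clif) changes neither $r$ nor $\interp E$, so (Push) cannot be applied twice without a (Pull) in between. As $\rw{Clif+}$ terminates, so do the block rules.

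Let $\blk Ea$ be reduced, with interpretation $\varphi$. Then $a\neq0$, $\interp E=\interp{E_C}$ for some code $C$, and $E=E_C$ by Theorem \ref{thm:clif}. So $\varphi\neq0$ and $a=\interp{E_C}^\dagger\varphi$. Since (Pull) does not apply, $a$ lies in no proper code, and $C=C(\varphi)$ by (F3). The block is hence determined by $\varphi$. Conversely, for $\varphi\ne0$, the block given by these formulas is reduced, again by (F3).

To normalise a block, we alternate (Push) and (Pull) at most $r+1$ times, using (Zero) and (Clif) whenever they apply. The matrix used by (Push) has at most $4^r$ entries. Each is a Clifford scalar, computed in polynomial time by Theorem \ref{thm:clif}. An instance of (Pull) is found by trying the $2\cdot4^r$ Pauli operators on $a$. Each round starts from the input term or from some $E_C$, so the terms keep a polynomial size.\qed
\end{proof}

\begin{proof}[Lemma \ref{lem:red}]
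\phantomsection\label{prf:red}
1. Write a basis of $U$ as the columns of a matrix, in the tensor basis of $\Lambda$. As $\mathcal O$ is a valuation ring, there is a non-zero maximal minor $\Delta$ such that all maximal minors lie in $\Delta\mathcal O$. Multiply the matrix on the right by the inverse of the corresponding submatrix. The result contains an identity submatrix, and its entries are in $\mathcal O$ by Cramer's rule. Its columns thus form an $\mathcal O$-basis of $U\cap\Lambda$, and remain independent modulo $\mathfrak m$. So $\dim\overline U=\dim U$. If the $\overline{U_j}$ are in direct sum, then
\[\dim\sum_jU_j=\dim\overline{\sum_jU_j}\ge\dim\sum_j\overline{U_j}=\sum_j\dim U_j.\]

2. For $g$ in the group generated by $i\cdot id$ and the $X_j,Z_j$, let $\gamma(g):=(id-g)/\rho$. On one qubit,
\[\gamma(X)e_0=e_1,\qquad\gamma(X)e_1=(1-i)e_1,\qquad\gamma(Z)e_0=0,\qquad\gamma(Z)e_1=i(e_0-\rho e_1),\]
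and $\gamma(i\cdot id)=-i\cdot id$. Since $i\equiv1$ modulo $\mathfrak m$, the operators $\gamma(X_j)$, $\gamma(Z_j)$ and $\gamma(i\cdot id)$ preserve $\Lambda$, and induce $A_j$, $B_j$ and $id$ on $V$. The identity
\[\gamma(gg')=\gamma(g)+\gamma(g')-\rho\,\gamma(g)\gamma(g')\]
then shows that every $\gamma(g)$ preserves $\Lambda$, and that the operator it induces on $V$ is additive in $g$. So $\gamma(\sigma_v)$ and $\gamma(-\sigma_v)$ both induce $\sum_j(x_jA_j+z_jB_j)+(x\cdot z)\,id$. This is $c(v)$, because $x\cdot z\in\mathbb F_2$ is its own square root.

If $\sigma_v$ preserves $U$, then $\gamma(\sigma_v)$ preserves $U\cap\Lambda$. If $\sigma_v$ is a scalar on $U$, then one of $\gamma(\pm\sigma_v)$ vanishes on $U$. Both claims follow.\qed
\end{proof}

\begin{proof}[Lemma \ref{lem:hall}]
\phantomsection\label{prf:hall}
For subspaces $N,L\subseteq M_0$, define
\[\beta(N):=\dim N+\dim R_0^N,\qquad\qquad b(L):=\max_{N\subseteq L}\beta(N).\]
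We have $R_0^{N+N'}=R_0^N\cap R_0^{N'}$ and $R_0^{N\cap N'}\supseteq R_0^N+R_0^{N'}$, so $\beta(N+N')+\beta(N\cap N')\ge\beta(N)+\beta(N')$. The subspaces of $L$ that attain $b(L)$ are hence closed under intersection. Let $L^\flat$ be the smallest one. For $L'\subseteq L$:
\begin{itemize}
\item[(a)] $b(L')\le b(L)$, with equality if and only if $L^\flat\subseteq L'$
\item[(b)] if $L'$ has codimension at most one in $L$, then $b(L')\ge\beta(L^\flat\cap L')\ge b(L)-1$.
\end{itemize}
Throughout, we discard the pairs with $j\ge1$ and $R_j=0$. Write
\[\kappa_j:=\kappa(R_j,M_j)\ge2,\qquad\kappa_T:=\sum_{j\in T}\kappa_j,\qquad L_j:=M_0\cap M_j,\qquad L_T:=\bigcap_{j\in T}L_j.\]
Since $\nu(N)+s(R_0,N)=n+\dim R_0-\beta(N)$ and $\beta(M_0)\le b(M_0)$, the lemma holds with $N=L_T^\flat$ as soon as $b(M_0)-b(L_T)\le\kappa_T-2$. It is therefore enough to show that the condition
\begin{equation}\label{eq:H}
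b(M_0)-b(L_T)\ge\kappa_T-1\quad\text{for all non-empty }T\tag{H}
\end{equation}
implies $R_0\cap(R_1+\cdots+R_p)=0$. We use induction on $\kappa_1+\cdots+\kappa_p$. There is nothing to prove if $p=0$.

\smallskip\noindent\emph{Choice of a vector.}
Number the pairs so that $L_1$ is minimal for inclusion among $L_1,\ldots,L_p$. Consider the finitely many subspaces
\[M_0^\flat,\qquad M_1^\perp,\qquad L_T^\flat\ \ (T\neq\varnothing),\qquad M_0^\perp\cap M_j^\perp\ \ (j\ge1).\]
If $Y$ is one of them and $Y\not\subseteq M_1$, then $M_1^\perp\cap Y^\perp$ is a proper subspace of $M_1^\perp$. As $K$ is infinite, we can choose $v\in M_1^\perp$ such that, for each $Y$ in the list,
\begin{equation}\label{eq:G}
v\perp Y\implies Y\subseteq M_1.\tag{G}
\end{equation}
For $0\le j\le p$, let
\[R_j':=c(v)R_j,\qquad\qquad M_j':=(M_j\cap v^\perp)+Kv.\]
By \eqref{eq:c}, $c(v)$ vanishes on $R'_j$ and commutes with $c(m)$ for $m\in M_j\cap v^\perp$. So $(R_j',M_j')$ is a pair, whose depth is at most that of $(R_j,M_j)$. Also $\dim M_j'\ge\dim M_j$, because $M_j\not\subseteq v^\perp$ implies $v\notin M_j$. Using primes for the quantities attached to the new pairs, we get $\kappa_j'\le\kappa_j$.

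Moreover $\kappa_1'\le\kappa_1-1$. Indeed, if $v\notin M_1$ then $\dim M_1'=\dim M_1+1$, and if $v\in M_1$ then the depth decreases.

\smallskip\noindent\emph{The operator $c(v)$ is injective on $R_0$.}
Let $N:=M_0^\flat$. By \eqref{eq:H}, $b(L_1)<b(M_0)$, so $N\not\subseteq M_1$ by (a). By \eqref{eq:G}, some $m\in N$ has $\langle m,v\rangle=1$. The hyperplane $N_1:=N\cap v^\perp$ of $N$ satisfies $\beta(N_1)<\beta(N)$, which forces $R_0^{N_1}=R_0^N$.

The kernel of $c(v)$ in $R_0$ is preserved by $c(N_1)$. If it were non-zero, it would contain some $u\ne0$ in $R_0^{N_1}=R_0^N$. But then $u=c(m)c(v)u+c(v)c(m)u=0$, a contradiction.

The operator $c(v)$ thus embeds $R_0\cap\sum_{j\ge1}R_j$ in $R_0'\cap\sum_{j\ge1}R_j'$. By induction, it only remains to check \eqref{eq:H} for the new pairs.

\smallskip\noindent\emph{The new function $b'$.}
Let $H:=M_0\cap v^\perp$. We have $v\notin M_0$ since $\langle m,v\rangle=1$, so $M_0'=H\oplus Kv$. The map $c(v):R_0\to R_0'$ is an isomorphism that commutes with $c(H)$, and $c(v)$ vanishes on $R_0'$. Hence $b'(L\oplus Kv)=b(L)+1$ for all $L\subseteq H$. By (a) and (b), $b(H)=b(M_0)-1$, so $b'(M_0')=b(M_0)$.

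We also have $L_j'=\widetilde L_j\oplus Kv$, where $\widetilde L_j:=H\cap(M_j+Kv)$. With $\widetilde L_T:=\bigcap_{j\in T}\widetilde L_j$, the condition to be checked becomes
\begin{equation}\label{eq:Hp}
b(M_0)-b(\widetilde L_T)\ge\kappa_T'.\tag{H$'$}
\end{equation}

\noindent\emph{The spaces $\widetilde L_j$.}
Call $j\geq1$ \emph{exceptional} if $v\in M_0+M_j$. If $j$ is not exceptional, then $\widetilde L_j=L_j\cap v^\perp$.

If $j$ is exceptional, then $v\perp M_0^\perp\cap M_j^\perp$, so $L_j\subseteq M_0^\perp\cap M_j^\perp\subseteq M_1$ by \eqref{eq:G}. Hence $L_j\subseteq L_1$, and $L_j=L_1$ by minimality. As $v\perp L_1$, we get $H\cap M_j=L_1$. This space has codimension at most one in $\widetilde L_j$.

In both cases $\widetilde L_j\cap L_1\subseteq L_j$, and therefore
\begin{equation}\label{eq:incl}
\widetilde L_T\cap L_1\subseteq L_{T\cup\{1\}}.
\end{equation}

Finally, $\widetilde L_1=L_1$. This is clear if $1$ is not exceptional. If it is, then $M_0^\perp\cap M_1^\perp\subseteq M_1$, that is, $M_1^\perp\subseteq M_0+M_1$. So $M_1^\perp=M_1+(M_0\cap M_1^\perp)$ is isotropic, and equals $M_1$. Then $v\in M_1$ and $\widetilde L_1=H\cap M_1=L_1$.

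\smallskip\noindent\emph{Proof of \eqref{eq:Hp}.}
There are three cases.
\begin{itemize}
\item $1\in T$. Then $\widetilde L_T\subseteq L_1$, so $\widetilde L_T\subseteq L_T$ by \eqref{eq:incl}. Hence $b(M_0)-b(\widetilde L_T)\ge\kappa_T-1\ge\kappa_T'$.
\item $1\notin T$ and some $j\in T$ is exceptional. Then $\widetilde L_T\cap L_1$ has codimension at most one in $\widetilde L_T$. By (b) and \eqref{eq:incl}, $b(\widetilde L_T)\le b(L_{T\cup\{1\}})+1$. Hence $b(M_0)-b(\widetilde L_T)\ge\kappa_T+\kappa_1-2\ge\kappa_T'$.
\item $1\notin T$ and no $j\in T$ is exceptional. Then $\widetilde L_T=L_T\cap v^\perp$. If $v\not\perp L_T^\flat$, then $b(\widetilde L_T)\le b(L_T)-1$ by (a), and \eqref{eq:Hp} follows from \eqref{eq:H} for $T$. Otherwise $L_T^\flat\subseteq M_1$ by \eqref{eq:G}, so $b(\widetilde L_T)\le b(L_T)=b(L_{T\cup\{1\}})$, and \eqref{eq:Hp} follows from \eqref{eq:H} for $T\cup\{1\}$.\qed
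\end{itemize}
\end{proof}

\begin{proof}[Lemma \ref{lem:light}]
\phantomsection\label{prf:light}
Let $C_j:=C(\varphi_j)$. We show a stronger statement: any codes $C_j^+\supseteq C_j$ with $\nu(C_j^+)\le\nu(C_j)+1$ are in direct sum.

If they were not, there would be a minimal relation $\sum_{j\in T}\theta_j=0$ with $\theta_j\in C_j^+$. By Corollary \ref{cor:local}, the $\varphi_j$, $j\in T$, would lie in a code with at most $\sum_{j\in T}\nu(C_j)+3|T|-4$ logical qubits. Replace them by their sum, or delete them if this sum is $0$. The new element has weight at most $\sum_{j\in T}(\nu(C_j)+3)-1$, which contradicts the minimality of the weight.

Taking $C_j^+=C_j$ gives the first claim. For the second, let $g$ be a Pauli operator that fixes $\psi$. Let $C_j^+$ be the code defined by the stabilisers of $C_j$ that commute with $g$. These form a subgroup of index at most two, so $\nu(C_j^+)\le\nu(C_j)+1$. The vectors $(id-g)\varphi_j$ lie in $C_j^+$ and add up to $0$, so they are all null. Every Pauli operator that fixes $\psi$ thus fixes each $\varphi_j$, and $C_j\subseteq C(\psi)$.\qed
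\end{proof}

\begin{proof}[Theorem \ref{thm:main}, running time]
\phantomsection\label{prf:time}
We first normalise each block, using Proposition \ref{prop:block}. This gives a decomposition $\mathcal A$ of $\psi:=\interp{\mathcal S}$ with $p\le w/3$ elements.

For each non-empty part $\mathcal A'\subseteq\mathcal A$, with sum $\psi'$, we compute $C:=C(\mathcal A')$. Call the part \emph{small} if $d:=\nu(C)\le2\wt(\mathcal A')$. For a small part, we compute the table $a:=\interp{E_C}^\dagger\psi'$, which has $2^d\le4^w$ entries. If $a=0$, then $\psi'^*$ is empty.

Otherwise, by Lemma \ref{lem:light} and (F3), $\psi'^*$ is the image by $\interp{E_C}$ of a decomposition of $a$ whose codes, at most $w/3$ of them, are in direct sum. There are $2^{O(w^3)}$ families of at most $w/3$ codes on $d$ qubits. For each one, linear algebra in dimension $2^d$ tells whether the codes are in direct sum and whether $a$ lies in their sum. If so, it gives the components of $a$. We attach each component to $E_C$ and normalise the resulting blocks. The $\prec$-least of the decompositions obtained in this way is $\psi'^*$.

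We then go through the partitions of $\mathcal A$ into small parts, of which there are at most $p^p$. For each, the union of the least decompositions of the parts is a decomposition of $\psi$. By Lemma \ref{lem:parts}, the $\prec$-least of these unions is $\psi^*$. Each part of the corresponding partition either equals its least decomposition or, being small, rewrites to it in one step of (Regroup). The total time is $2^{O(w^3)}|\mathcal S|^{O(1)}$.\qed
\end{proof}

\begin{proof}[Proposition \ref{prop:rank}]
\phantomsection\label{prf:rank}
Let $\mathcal A$ be the multiset of the non-zero summands of $\mathcal S$, and let $\mathcal B$ be a shortest decomposition of $\interp{\mathcal S}$ into multiples of stabiliser states. As in Lemma \ref{lem:parts}, partition their difference into minimal relations, with parts $\mathcal A_l$ and $\mathcal B_l$. Since $\mathcal B$ is shortest, $|\mathcal B_l|\le|\mathcal A_l|$. By Corollary \ref{cor:local}, $\nu(\mathcal A_l)\le4k$.

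The projector on $C(\mathcal A_l)$ is a Clifford map, so it sends a stabiliser state to a multiple of one, possibly null. It also fixes the sum of $\mathcal B_l$. Applying it, we may assume that $\mathcal B_l$ lies in $C(\mathcal A_l)$.

Hence, for each part $\mathcal A'\subseteq\mathcal A$ with $\nu(\mathcal A')\le4k$, we look for a shortest decomposition of its sum into stabiliser states of $C(\mathcal A')$. By (F3), it suffices to try the $2^{O(k^3)}$ families of at most $k$ stabiliser states on $\nu(\mathcal A')$ qubits. We then choose, among the at most $k^k$ partitions of $\mathcal A$ into such parts, one that minimises the total length. By the above, this length is $|\mathcal B|$.\qed
\end{proof}

\end{document}
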